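# A short proof of the Morita invariance of deformation cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crainic, Mestre and Struchiner proved that Morita equivalent Lie groupoids have isomorphic deformation cohomologies. We give a short proof from the definitions. Both groupoids are open and closed in their linking groupoid, so cochains can be restricted to either one. We filter the kernel of restriction by the position of the last vertex outside the subgroupoid, and contract each graded piece by inserting one vertex. The proof covers all degrees and allows non-Hausdorff groupoids. It also gives Morita invariance with coefficients in any bounded representation up to homotopy.

## 1. Introduction

We prove Theorem 1.1 of [CMS], the first of that paper's main results. Its van Est, vanishing and rigidity theorems are separate statements and are not treated here.

**Theorem A.** *If $G$ and $H$ are Morita equivalent Lie groupoids, then $H^k_{\rm def}(G)\cong H^k_{\rm def}(H)$ for all $k\ge 0$.*

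### Previous proofs

Deformation cochains are tangent vectors, so in general they can be neither pulled back nor pushed forward along a morphism. The known proofs deal with this in two ways.

The original proof [CMS, §11] reduces to pullbacks along surjective submersions. It compares both deformation complexes with a third one, attached to a morphism. It then runs a normalization induction twice, once for open covers and once for submersions with a section.

The simplest previous proof that I know is due to del Hoyo and Ortiz [dHO]. Its final step is short, but it rests on four results:

1. the identification of the deformation complex with the VB-complex of the cotangent groupoid [GSM];
2. the quasi-isomorphism between VB-cochains and linear cochains, itself proved by induction [CD, Lemma 3.1];
3. a characterization of VB-Morita maps, which handles tangent maps and duals [dHO];
4. Morita invariance of differentiable cohomology [Cr, Theorem 1], in which linear cohomology is a direct summand.

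Del Hoyo, Ortiz and Studzinski [dHOS] extended that strategy to all bounded representations up to homotopy. Tang and Villatoro [TV] gave a general framework for Morita invariance using sheaves of modules on the nerve. Most recently, Brahic [Br, §7.6] obtained explicit transfer formulas for deformation classes, by applying a transfer theorem to a VB-Morita map of cotangent groupoids.

### What is new

The new contribution is a direct proof of the following statement, from which Theorem A follows at once.

**Theorem B.** *Let $L\rightrightarrows X$ be a Lie groupoid, and let $U\subset X$ be an open and closed subset meeting every orbit. Then the restriction map*
$$r:C^*_{\rm def}(L)\longrightarrow C^*_{\rm def}(L|_U)$$
*is surjective and has acyclic kernel. In particular, it is a quasi-isomorphism.*

The proof, in §3, uses local sections of a submersion, a partition of unity and one homotopy formula. It uses none of the results 1–4, no normalized cochains, no cotangent groupoid, and no lemma of [CMS]. Section 2 recalls the definitions, and §4 deduces Theorem A. Section 5, which is not needed for Theorem A, recovers the main theorem of [dHOS] by the same argument.

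Several ingredients are borrowed. The linking groupoid is classical. Berwick-Evans and Lerman [BL] used it, with restriction to open subgroupoids, to prove Morita invariance of the Lie 2-algebra of multiplicative vector fields; see also [OW] for that result. This covers degrees $0$ and $1$ of Theorem A. Keller [K] uses a similar pair of restrictions for Hochschild complexes. Inserting a vertex is the usual contraction of the Čech complex of a submersion, as in [Cr, Lemma 1]. The point added here is that a simple filtration reduces the deformation differential to that Čech differential in every degree (Lemma 1).

## 2. The deformation complex

Manifolds of objects are Hausdorff and second countable. Manifolds of arrows, and bibundles, need not be Hausdorff. Different components may have different dimensions.

Let $L\rightrightarrows X$ be a Lie groupoid with source $s$ and target $t$. Differentiating the structure maps makes $TL\rightrightarrows TX$ a groupoid with fibrewise linear structure maps. Products and inverses of tangent vectors are always taken in this groupoid. The zero vectors satisfy $0_g0_h=0_{gh}$.

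The Lie algebroid has fibres $A_x=\ker(ds)\subset T_{1_x}L$. Right translation, $v\mapsto v\,0_{g^{-1}}$, identifies $\ker(ds)\subset T_gL$ linearly with $A_{t(g)}$.

A *$k$-string* is a sequence $(g_1,\dots,g_k)$ of composable arrows, and a $0$-string is an object. We write strings in homogeneous coordinates:
$$a=(a_0,\dots,a_k),\qquad g_i=a_{i-1}a_i^{-1}.$$
Here the $a_i$ are arrows with a common source, taken up to simultaneous right multiplication by an arrow. The *vertices* of $a$ are the objects $t(a_i)$. The face $d_ia$ is obtained by deleting $a_i$.

Set $C^{-1}_{\rm def}(L)=0$ and $C^0_{\rm def}(L)=\Gamma(A)$. For $k\ge1$, an element of $C^k_{\rm def}(L)$ is a smooth map
$$a\longmapsto c(a)\in T_{a_0a_1^{-1}}L$$
on $k$-strings which is *projectable*, meaning that $ds\,c(a)$ does not depend on $a_0$. The differential of a $k$-cochain is

$$\delta c(a)=-\,c(d_1a)\,c(d_0a)^{-1}+\sum_{i=2}^{k+1}(-1)^i c(d_ia)\qquad(k\ge1),\tag{1}$$

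$$\delta c(a_0,a_1)=-\,c(a_0)\;0_{a_0a_1^{-1}}\;c(a_1)^{-1}\qquad(k=0).\tag{2}$$

The minus signs apply to the whole products. The product in (1) is defined because $c$ is projectable.

This is the definition of [CMS, §2], except for the sign in degree $0$, which changes neither kernels nor images. Indeed, by linearity of multiplication, (2) equals $-(\overrightarrow c+\overleftarrow c)$. The cohomology is $H^*_{\rm def}(L)$.

For completeness, we check that this is a complex. Write (1) as $\delta=\sum_{i\ge1}(-1)^i\partial_i$. Each $\partial_i$ preserves projectability; for $i=1$ this follows from $ds\,\partial_1c(a)=dt\,c(d_0a)$. We have $\partial_m\partial_i=\partial_i\partial_{m-1}$ for $i<m$. For $(i,m)=(1,2)$ this is the identity $uv^{-1}=(uw^{-1})(vw^{-1})^{-1}$, and in the other cases both sides delete the same entries. Hence the terms of $\delta^2$ cancel in pairs. Finally, the product $Y$ in (2) has source $dt\,c(a_1)$ and satisfies $Y(a_0,a_2)Y(a_1,a_2)^{-1}=Y(a_0,a_1)$, so it is a projectable cocycle.

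If $U\subset X$ is open, then $L|_U=s^{-1}(U)\cap t^{-1}(U)$ is open in $L$ and has the same tangent spaces. So restriction of cochains is defined, and it is a chain map.

## 3. Proof of Theorem B

Every point of the open set $V=X\setminus U$ is the source of an arrow with target in $U$. Since $s$ is a submersion and $U$ is open, there are an open cover $\{V_\nu\}$ of $V$ and smooth maps
$$\sigma_\nu:V_\nu\to L,\qquad s(\sigma_\nu(y))=y,\quad t(\sigma_\nu(y))\in U.$$
Fix a partition of unity $\{\chi_\nu\}$ on $V$ subordinate to this cover. A term with a factor $\chi_\nu(y)$ is understood to be zero for $y\notin V_\nu$. Such extensions by zero are smooth, and all sums over $\nu$ are locally finite.

### The filtration

The *level* of a string $a$ is the largest $j$ with $t(a_j)\notin U$. It is $-1$ if all vertices lie in $U$. The level is locally constant because $U$ is open and closed. Deleting an entry never raises it. More precisely, if $a$ has level $j\ge0$, then

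$$d_ia\ \text{ has level }<j\ \text{ for } i\le j,\qquad d_ia\ \text{ has level } j\ \text{ for } i>j.\tag{3}$$

For $j\ge0$, let $F_j$ be the space of cochains that vanish on all strings of level $<j$. Then
$$\ker r=F_0\supset F_1\supset F_2\supset\cdots,$$
and every $k$-cochain in $F_{k+1}$ is zero.

Let $c\in F_0$ have degree $k\ge1$, and let $a$ have level $0$. By projectability,
$$ds\,c(a)=ds\,c(a_1,a_1,a_2,\dots,a_k)=0,$$
since the string on the right has level $-1$. So we may right translate $c(a)$, and we put
$$c[a]=c(a)\,0_{a_1a_0^{-1}}\in A_{t(a_0)}.$$
If $k=0$, or if $a$ has level $\ge1$, we simply put $c[a]=c(a)$.

Thus, on a string of level $j$, the value $c[a]$ lies in $A_{t(a_0)}$ if $j=0$, and in $T_{a_0a_1^{-1}}L$ if $j\ge1$. In both cases this vector space depends only on $(a_0,\dots,a_j)$, so the sums below make sense.

**Lemma 1.** *If $c\in F_j$, then $\delta c\in F_j$, and on strings $a$ of level $j$,*
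$$\delta c[a]=\sum_{i>j}(-1)^i\,c[d_ia].\tag{4}$$

*Proof.* The first claim holds because deletion never raises the level. Let $a$ have level $j$. By (3), $c(d_ia)=0$ for $i\le j$.

If $j\ge1$, the product in (1) or (2) is a product of zero vectors, and (4) follows.

If $j=0$, then $c(d_0a)=0$. The product is therefore $c(d_1a)\,0_{a_2a_1^{-1}}$ in (1), and $c(a_0)\,0_{a_0a_1^{-1}}$ in (2). In either case, multiplying on the right by $0_{a_1a_0^{-1}}$ gives $c[d_1a]$, and (4) follows again. ∎

### The kernel is acyclic

For a string $a$ of level $j\ge0$ with $t(a_j)\in V_\nu$, let
$$a^\nu=\bigl(a_0,\dots,a_j,\ \sigma_\nu(t(a_j))\,a_j,\ a_{j+1},\dots\bigr).$$
The inserted vertex lies in $U$, so $a^\nu$ also has level $j$.

For a $k$-cochain $c\in F_j$, define $S_jc$ on $(k-1)$-strings of level $j$ by
$$S_jc[a]=(-1)^{j+1}\sum_\nu\chi_\nu(t(a_j))\;c[a^\nu],\tag{5}$$
and let it be zero on all other strings. In particular, $S_jc=0$ if $j\ge k$.

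**Lemma 2.** *If $c\in F_j$, then $S_jc$ is a cochain in $F_j$, and*
$$c-\delta S_jc-S_j\delta c\in F_{j+1}.$$

*Proof.* The map $S_jc$ is smooth because the level is locally constant. If $j=0$, it takes values in $\ker(ds)$, so it is projectable. If $j\ge1$, changing $a_0$ does not affect the property of having level $j$, the weights $\chi_\nu(t(a_j))$, or the vectors $ds\,c(a^\nu)$. So it is again projectable. It lies in $F_j$ by definition.

By Lemma 1, all three terms in the statement lie in $F_j$. It remains to evaluate them on a $k$-string $a$ of level $j$. We have $d_{j+1}(a^\nu)=a$, and $d_{i+1}(a^\nu)=(d_ia)^\nu$ for $i>j$. So (4) gives
$$\delta c[a^\nu]=(-1)^{j+1}c[a]-\sum_{i>j}(-1)^i\,c[(d_ia)^\nu].$$
Multiply by $(-1)^{j+1}\chi_\nu(t(a_j))$ and sum over $\nu$. Using (4) once more, we get
$$S_j\delta c[a]=c[a]-\sum_{i>j}(-1)^i\,S_jc[d_ia]=c[a]-\delta S_jc[a].\qquad∎$$

Now let $c_0\in F_0$ be a $k$-cocycle, and put $c_{j+1}=c_j-\delta S_jc_j$. By Lemma 2, each $c_j$ is a cocycle in $F_j$. Hence $c_{k+1}=0$, and
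$$c_0=\delta\,(S_0c_0+\dots+S_kc_k).$$
The cochain in parentheses lies in $F_0$, so $\ker r$ is acyclic.

### Restriction is surjective

In degree $0$, extend by zero. Let $c\in C^k_{\rm def}(L|_U)$ with $k\ge1$. Put $\tilde c=c$ on strings of level $-1$, and $\tilde c=0$ on strings of level $\ge1$. To obtain a projectable cochain, it suffices to define $\tilde c$ smoothly on strings of level $0$ so that
$$ds\,\tilde c(a)=ds\,c(a_1,a_1,a_2,\dots,a_k).\tag{6}$$

The map $dt:\sigma_\nu^*TL\to(t\sigma_\nu)^*TX$ is a surjection of vector bundles over the paracompact Hausdorff manifold $V_\nu$. Choose a smooth right inverse $\lambda_\nu$. For $a$ of level $0$ with $y=t(a_0)\in V_\nu$, put
$$v_\nu=c(\sigma_\nu(y)a_0,a_1,\dots,a_k),\qquad w_\nu=\lambda_\nu(y)(dt\,v_\nu)\in T_{\sigma_\nu(y)}L.$$
These two vectors have the same target in $TL$. So $w_\nu^{-1}v_\nu$ is defined, and it lies in $T_{a_0a_1^{-1}}L$. Its source is $ds\,v_\nu$, which is the right side of (6) because $c$ is projectable. Therefore
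$$\tilde c(a)=\sum_\nu\chi_\nu(y)\,\bigl(w_\nu^{-1}v_\nu\bigr)$$
satisfies (6).

Thus $r$ is surjective with acyclic kernel. By the long exact sequence, it is a quasi-isomorphism. This proves Theorem B. ∎

## 4. Proof of Theorem A

A Morita equivalence between $G\rightrightarrows M$ and $H\rightrightarrows N$ is a manifold $P$ with surjective submersions $\alpha:P\to M$ and $\beta:P\to N$, a left $G$-action along $\alpha$, and a commuting right $H$-action along $\beta$. The maps
$$G\times_MP\to P\times_NP,\quad(g,p)\mapsto(gp,p),$$
$$P\times_NH\to P\times_MP,\quad(p,h)\mapsto(p,ph)$$
are required to be diffeomorphisms. This is the definition used in [CMS].

We recall the *linking groupoid*
$$L=G\sqcup P\sqcup P^{-1}\sqcup H\ \rightrightarrows\ M\sqcup N.$$
An element $p\in P$ is an arrow from $\beta(p)$ to $\alpha(p)$, and $P^{-1}$ is a second copy of $P$, consisting of the formal inverses. The products $gg'$, $hh'$, $gp$ and $ph$ are already given. The others are:

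- $p^{-1}g=(g^{-1}p)^{-1}$ and $hp^{-1}=(ph^{-1})^{-1}$;
- $pq^{-1}$ is the unique $g\in G$ with $gq=p$;
- $p^{-1}q$ is the unique $h\in H$ with $ph=q$.

These products are smooth by the two diffeomorphisms above, and the source and target maps are submersions.

To check the groupoid axioms, attach to $x\in M$ the right $H$-set $\alpha^{-1}(x)$, and to $y\in N$ the right $H$-set $t^{-1}(y)\subset H$. Let $g$, $p$ and $h$ act by left multiplication, and let $p^{-1}$ act by the inverse of $p$. These $H$-sets are free and transitive, so an equivariant bijection is determined by its value at one point. By the two diffeomorphisms, every equivariant bijection between two of them therefore comes from exactly one arrow of $L$. Under this identification the products above are composition of maps. So $L$ is a Lie groupoid.

The sets $M$ and $N$ are open and closed in $M\sqcup N$. Each meets every orbit, because $\alpha$ and $\beta$ are surjective. Moreover $L|_M=G$ and $L|_N=H$. Theorem B gives isomorphisms
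$$H^*_{\rm def}(G)\ \xleftarrow{\ \cong\ }\ H^*_{\rm def}(L)\ \xrightarrow{\ \cong\ }\ H^*_{\rm def}(H).$$
This proves Theorem A. ∎

**Remark.** Both maps are restrictions, so the resulting isomorphism depends only on $P$. It is also explicit. Let $c$ be a $k$-cocycle on $G$, and take $U=M$ in §3. Then $\delta\tilde c\in F_0$. By Lemma 2,
$$z=(1-S_k\delta)\cdots(1-S_0\delta)\,\tilde c$$
extends $c$ and satisfies $\delta z\in F_{k+1}$. Since $S_{k+1}$ vanishes in degree $k+1$, Lemma 2 then gives $\delta z\in F_{k+2}$, so $\delta z=0$. The class corresponding to $[c]$ is $[z|_H]$.

## 5. Representations up to homotopy

We recall the definition from [AC], with the signs of [dHOS, §3]. A representation up to homotopy of a Lie groupoid is a bounded graded vector bundle $E=\bigoplus_nE^n$ over its objects, with smooth families of linear maps
$$R_m(a_0,\dots,a_m):E^n_{t(a_m)}\to E^{n+1-m}_{t(a_0)}\qquad(m\ge0)$$
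indexed by strings. A cochain of bidegree $(k,n)$ is a smooth map $c(a_0,\dots,a_k)\in E^n_{t(a_0)}$. It has total degree $k+n$, and its differential is
$$Dc=(-1)^n\Bigl(\sum_{m\ge0}R_mc+\sum_{i=1}^{k+1}(-1)^i\,c\circ d_i\Bigr),$$
where
$$(R_mc)(a_0,\dots,a_{m+k})=R_m(a_0,\dots,a_m)\,c(a_m,\dots,a_{m+k}).$$
The $R_m$ satisfy pointwise identities expressing $D^2=0$, and a unitality condition that we do not need. Representations and their cochains pull back along groupoid morphisms.

A morphism $\phi:H\to G$ is a *Morita map* if
$$P=\{(g,y)\in G\times N: s(g)=\phi(y)\},\qquad g'\cdot(g,y)\cdot h=(g'g\,\phi(h),\,s(h)),$$
is a Morita equivalence, with $\alpha(g,y)=t(g)$ and $\beta(g,y)=y$. This includes the hypercovers considered in [dHOS].

**Theorem C** (del Hoyo–Ortiz–Studzinski). *If $\phi:H\to G$ is a Morita map and $E$ is a representation up to homotopy of $G$, then $\phi^*:H^*(G,E)\to H^*(H,\phi^*E)$ is an isomorphism.*

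*Proof.* We first show that Theorem B holds with coefficients in any representation up to homotopy of $L$. Restriction is surjective, by extension by zero.

Define $F_j$ as before. It is a subcomplex, because deletion never raises the level. For $c\in F_j$, the terms $R_mc$ with $m\ge1$ vanish on strings of level $j$, by (3). So the differential of $F_j/F_{j+1}$ is
$$(-1)^n(R_0+\check\delta),\qquad \check\delta c=\sum_{i>j}(-1)^i\,c\circ d_i.$$

Define $S_j$ by (5), now with $c[a]=c(a)$ throughout. It commutes with $R_0$, and the computation in Lemma 2 gives $\check\delta S_j+S_j\check\delta=1$. Since $R_0$ raises $n$ by one, $(-1)^nS_j$ contracts $F_j/F_{j+1}$. The filtration is finite in each total degree because the bundle is bounded. Hence $F_0$ is acyclic.

Now let $L$ be the linking groupoid of $P$. There is a morphism $\pi:L\to G$ which is the identity on $G$, equals $\phi$ on $H$, and sends $(g,y)^{\pm1}$ to $g^{\pm1}$. By the first part, the restrictions $r_G$ and $r_H$ of $C^*(L,\pi^*E)$ to $G$ and $H$ are quasi-isomorphisms. Since $r_G\pi^*=\mathrm{id}$, the map $\pi^*$ is a quasi-isomorphism. Hence so is $\phi^*=r_H\pi^*$. ∎
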